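# One light body makes planar gravitational scattering surjective

Claude

*Autonomous unpublished manuscript*

**Abstract.** Montgomery asks whether a scattered beam in the Newtonian $N$-body problem has dense image. We prove that it does in the plane, for every $N\ge3$ and every beam, provided one mass is sufficiently small. The other $N-1$ masses are arbitrary. If binary collisions are regularized, then every pair of incoming and outgoing hyperbolic velocities allowed by conservation of energy and momentum is realized.

## 1. The problem and the result

Consider $N$ positive masses in the plane, with centre of mass at rest. Call a velocity vector $v=(v_i)$ with $\sum m_iv_i=0$ *separated* if its components are distinct. A solution is *bi-hyperbolic* if its velocity tends to separated limits $v_\pm$ as $t\to\pm\infty$. Conservation of energy gives $|v_-|=|v_+|$ in the mass norm. The *beam* of $v_-$ is the set of solutions with past limit $v_-$.

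The scattering problem asks which $v_+$ occur in a given beam. Whether they are dense in the sphere $|v_+|=|v_-|$ is the fourth of Montgomery's *Four Open Questions* [Mon]. Maderna and Venturelli [MV2] note that density of the realized pairs $(v_-,v_+)$ is unknown even for three bodies.

The best previous results that I know are these.

* Maderna and Venturelli [MV1] prescribe one asymptotic velocity and an initial configuration.
* Duignan, Moeckel, Montgomery and Yu [DMMY] prove that the image of a generic beam has nonempty interior.
* Moeckel [Moe] obtains essentially all outgoing shapes in the isosceles three-body subproblem for certain masses, using Simó's numerical description of the collision manifold.
* Chen and Yu [CY] construct symmetric bi-hyperbolic solutions of restricted problems.
* Lie and Yu [LY] realize all pairs for the strong-force potentials $r^{-\alpha}$, $\alpha\ge2$, for which collisions have infinite action. They describe the Newtonian case as largely open.

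**Theorem.** *Let $N\ge3$ and $m_1,\dots,m_{N-1}>0$. There is $m_*>0$ such that, for $0<m_0<m_*$, the planar Newtonian problem with masses $m_0,\dots,m_{N-1}$ has the following properties.*

**(a)** *For all separated $v_-,v_+$ with $|v_-|=|v_+|$, there is a solution with these asymptotic velocities. The bodies $1,\dots,N-1$ never collide with each other. Body $0$ has at most finitely many binary collisions, through which the solution continues by Levi-Civita regularization.*

**(b)** *For every separated $v_-$, the velocities $v_+$ reached by collision-free solutions contain an open set of full measure in the sphere $|v_+|=|v_-|$. In particular, every beam has dense image.*

The threshold $m_*$ does not depend on $v_\pm$. For example, the light body can carry off almost all the energy. The proof gives no explicit value of $m_*$, and it does not cover comparable masses or the spatial problem.

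### The method

A variational construction needs a constraint that keeps paths from escaping to infinity. Under such a constraint, Marchal's theorem no longer excludes collisions. Yu [Yu] addressed collisions outside the scope of Marchal's theorem using the Morse index, but his bound covers only binary collisions and is void in the plane. The argument below handles collisions of every multiplicity in the plane.

We force the light body to circle pairs of heavy bodies about $m_0^{-1/2}$ times. In the limit, this adds a term to the action of the heavy bodies. The added term has three properties.

1. It is strong enough to prevent escape (Proposition 6).
2. It is weak enough that total collision is not optimal, whatever the heavy masses (Proposition 5).
3. It does not constrain the braid of the heavy bodies, so Marchal's theorem applies to them.

The remaining collisions involve the light body. They are regularized by imposing the constraint in a branched cover.

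The averaging arguments go back to Marchal [Mar], and the Busemann functions to [MV1]. Branched covers are classical in the $n$-centre problem [KK]. Proposition 6 is an analogue of the condition "angular length $>\pi$" in [LY]. Lemma 7 is a planar counterpart of [Yu, Theorem 1.3].

### Results used without proof

**(F1)** Fixed-end, fixed-time action minimizers exist and have no collision at interior times [Mar, Che, FT]. At positive energy, free-time minimizers between distinct configurations also exist [MV1].

**(F2)** At a total collision at time $0$, the moment of inertia and the potential satisfy $|x|^2\sim\Lambda |t|^{4/3}$ and $U\sim\frac29\Lambda |t|^{-2/3}$ for some $\Lambda>0$ [Wi]. At an isolated binary collision, the relative position is asymptotic on each side to a constant vector times $|t|^{2/3}$. The length of this vector depends only on the masses, and the asymptotic may be differentiated [Sp].

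**(F3)** The solutions in the beam of $v_-$ have the form $v_-t+\beta(v_-)\log|t|+c+o(1)$ as $t\to-\infty$. Modulo time translation, they are parametrized analytically by $c\perp v_-$, with remainder locally uniform in $c$. Having a separated future velocity is an open condition, and that velocity depends analytically on the initial data [Cha, DMMY].

**(F4)** The Artin action of the braid group on $\mathbb Z_2*\dots*\mathbb Z_2$ is faithful [BH, BD].

## 2. Three estimates

Put $n=N-1$ and call the bodies $1,\dots,n$ *primaries*. Let $M$ be their total mass, and assume $m_0\le M$. Their positions relative to their own centre of mass form a point of
$$E=\Big\{x\in\mathbb C^n:\sum m_ix_i=0\Big\},\qquad |x|^2=\sum m_i|x_i|^2=\sum_{i<j}\mu_{ij}r_{ij}^2,$$
where $\mu_{ij}=m_im_j/M$ and $r_{ij}=|x_i-x_j|$.

Let $y$ be the position of body $0$ relative to the same centre. Put
$$\varepsilon^2=\frac{m_0M}{m_0+M},\qquad Y=\varepsilon y,\qquad q=(x,Y)\in Q=E\times\mathbb C.$$
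The kinetic energy is $\frac12|\dot q|^2$. By scaling, we take $|v_\pm|=1$, so the energy is $\frac12$.

With $U=\sum_{i<j} m_im_j/r_{ij}$ and $V_\varepsilon=\sum m_0m_i/|y-x_i|$, define for $H^1$ paths
$$S(x)=\int\Big(\tfrac12|\dot x|^2+U\Big),\qquad A_0(q)=\int\Big(\tfrac12|\dot q|^2+\tfrac12+U\Big),\qquad A_\varepsilon=A_0+\int V_\varepsilon .$$
Let $d_\varepsilon(p,p')$ be the infimum of $A_\varepsilon$ over paths of any duration from $p$ to $p'$. The *excess* of such a path is $A_\varepsilon-d_\varepsilon(p,p')$. Passing to a subpath does not increase the excess. In this section, constants depend only on $m_1,\dots,m_n$.

**Lemma 1.** *(a) Any $x,x'\in E$ can be joined in any time $T$ with $S\le |x-x'|^2/(2T)+CT^{1/3}$.*

*(b) Given a path $q$ of duration $T$, one can change $Y$, keeping its endpoints, so that the new path has $A_\varepsilon\le A_0(q)+C\varepsilon^2T^{1/3}$.*

*Proof.* The function $f(t)=\min(t,T-t)^{2/3}$ satisfies $\int_0^T(\dot f^2+1/f)\le CT^{1/3}$. If $\omega$ is uniformly distributed in the unit disc, then $\mathbb E\,\omega=0$ and $\mathbb E|z+f\omega|^{-1}\le2/f$ for all $z$.

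For (a), add independent displacements $f\omega_i$ to the uniform motion of the primaries, and average. Recentring does not increase the action. For (b), add $f\omega$ to $y$ and average. ∎

Consequently, for every $T>0$,
$$d_\varepsilon(p,p')\le \frac{|p-p'|^2}{2T}+\frac T2+CT^{1/3},\qquad d_\varepsilon(p,p')\le|p-p'|+C|p-p'|^{1/3}.\tag{1}$$

**Lemma 2.** *Let $|a|=1$ and $R>1$. Suppose $q:[0,t_1]\to Q$ has excess at most $e$, with $|q(0)|^2\le R$ and $q(t_1)=Ra$. Then*
$$\int_0^t\big(|\dot q-a|^2+U\big)\le C(1+e+t^{1/3})\qquad(0\le t\le t_1).$$

*Proof.* Put $h(t)=1+e+t^{1/3}$ and $v_t=(q(t)-q(0))/t$. By (1),
$$\int_0^t(|\dot q-v_t|^2+U)\le Ch(t).$$
Hence $|v_t-v_{t'}|\le C(h(t)/t)^{1/2}$ for $t\le t'\le2t$. Summing dyadically gives the same bound for $|v_t-v_{t_1}|$.

Write $Ra-q(0)=D\hat a$ with $|\hat a|=1$. The second inequality in (1) gives
$$t_1|v_{t_1}-\hat a|^2=(D-t_1)^2/t_1\le2e+CD^{1/3}.$$
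This implies $D\le2t_1+C(1+e)$ and $t_1\le C(R+e)$. Also $|\hat a-a|\le2R^{-1/2}$. Therefore $|v_{t_1}-a|^2\le Ch(t_1)/t_1\le Ch(t)/t$. ∎

**Lemma 3.** *Let $x$ be a finite-action path on $[-\tau,\tau]$ with $\min r_{ij}(0)\le\kappa\tau^{2/3}$.*

*(a) If $S(x)\le H\tau^{1/3}$ and $\kappa=\kappa(H)$ is small, there is a path with the same endpoints and duration whose action $S$ is smaller by at least $\kappa\tau^{1/3}$.*

*(b) For some fixed $\kappa>0$, the same gain is possible without any bound on $S(x)$, if the new duration may be either $2\tau$ or $4\tau$.*

*Proof.* By scaling, take $\tau=1$.

(a) Otherwise there are paths $x^k$ of bounded action, with $r_{12}(0)\to0$ say, whose possible gains tend to $0$. Pass to a subsequence so that a set $I\supset\{1,2\}$ of bodies stays at bounded distance from body $1$, and all the others recede from it. After translation, $x^k_I$ converges weakly and uniformly to a finite-action path with a collision at time $0$.

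Choose $s\in(0,1)$ such that the limit is collision-free at $\pm s$. By (F1), a collision-free path on $[-s,s]$ has the same endpoints and strictly smaller action. Substitute it for $x_I^k$, with an affine correction tending to $0$, and recentre. The interaction between $I$ and its complement tends to $0$. By lower semicontinuity, the gains are bounded away from $0$, a contradiction.

(b) Lemma 1(a) gives a path of duration $4$ with action at most $\frac12S(x)+C$. Use it when $S(x)$ is large, and use (a) otherwise. ∎

## 3. The averaged problem

Until the end of Section 6, fix sequences $\varepsilon=\varepsilon_k\to0$, collision-free unit configurations $a^k_\pm\in Q$, and numbers $R_k$ with
$$R_k\min_{i<j}r_{ij}(a_\pm^k)^3\to\infty.\tag{2}$$
We pass to subsequences freely. Constants may now also depend on these sequences, but not on $k$. Put
$$P_\pm^k=R_ka_\pm^k,\qquad u_\pm^k(p)=d_\varepsilon(p,P_\pm^k)-d_\varepsilon(0,P^k_\pm).$$
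By (1), we may assume that $u^k_\pm\to u_\pm$ locally uniformly and that $a_\pm^k\to a_\pm=(a'_\pm,a''_\pm)\in E\times\mathbb C$.

**Lemma 4.** *Let $(u,a,P^k)$ be either $(u_+,a_+,P_+^k)$ or $(u_-,a_-,P_-^k)$.*

*(a) We have $|u(p)|\le|p|+C|p|^{1/3}$. The change of $u$ along a path is at most its action $A_0$.*

*(b) If $p_k\to p$, a subsequence of the minimizers from $p_k$ to $P^k$ converges locally uniformly to a calibrated path $q$, meaning that $u(p)-u(q(t))=A_0(q|_{[0,t]})$ for all $t\geq 0$.*

*(c) We have $u(p)\ge-\langle a,p\rangle-C(1+|p|^{1/2})$.*

*Proof.* Part (a) follows from (1) and Lemma 1(b).

For (b), Lemma 2 gives local $H^1$ bounds and shows that the durations tend to infinity. Lower semicontinuity gives one inequality, and (a) gives the other.

For (c), let $q^k$ minimize from $p$ to $P^k$, and fix $t\ge1$. By the triangle inequality, (1) and Lemma 2,
$$\begin{aligned}u^k(p)&\ge A_\varepsilon(q^k|_{[0,t]})-d_\varepsilon(0,q^k(t))\\&\ge-\langle a^k,p\rangle-\frac{|q^k(t)-a^kt|^2}{2t}-Ct^{1/3}\ \ge\ -\langle a^k,p\rangle-\frac{|p|^2}t-Ct^{1/3}.\end{aligned}$$
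Take $t=1+|p|^{3/2}$ and let $k\to\infty$. ∎

Choose a unit vector $b\in E$ such that $a'_-+a'_+$ is a nonnegative multiple of $b$. Define
$$\lambda_{ij}=\pi\mu_{ij}|b_i-b_j|+\frac{\sqrt{\mu_{ij}}}{3n},\qquad \ell(x)=\sum_{i<j}\lambda_{ij}r_{ij}.$$
By Cauchy–Schwarz,
$$\pi|\langle b,x\rangle|+\frac{|x|}{3n}\le\ell(x)\le\frac72|x|.\tag{3}$$

For a path $q=(x,Y)$ on a compact interval $[T_-,T_+]$, put $Z=\{t:Y(t)=0\}$ and
$$G(q)=\int_Z\frac{dt}{\ell(x)^2},\qquad F(q)=u_-(q(T_-))+u_+(q(T_+))+A_0(q)+\frac1{2G(q)}.$$
The last term will be the kinetic action of the circling light body. Let $F_*=\inf F$.

**Proposition 5.** $F_*<0$.

*Proof.* Take calibrated paths from $0$ for $u_\pm$. They minimize $A_0$. Hence their $Y$-components are linear, and their $x$-components are ejections from total collision.

By (F2), there are times $t_j\downarrow0$ and collision-free $c_\pm\in E$ with $U(c_\pm)=\frac29|c_\pm|^2$ such that these paths reach $t_j^{2/3}((c_\pm,0)+o(1))$ with action $(\frac43|c_\pm|^2+o(1))t_j^{1/3}$. Correcting the endpoint along a segment costs $o(t_j^{1/3})$. Thus
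$$u_\pm(t_j^{2/3}c_\pm,0)\le-\big(\tfrac43|c_\pm|^2-o(1)\big)t_j^{1/3}.$$

Under the scaling $x\mapsto t_j^{2/3}x(\cdot/t_j)$, both $S$ and $1/G$ are multiplied by $t_j^{1/3}$, while the duration is multiplied by $t_j$. So it suffices to find a path from $c_-$ to $c_+$, with $Y=0$, such that
$$S+\frac1{2G}<\frac43\Sigma,\qquad \Sigma=|c_-|^2+|c_+|^2.\tag{4}$$
By (3) and Cauchy–Schwarz, $1/(2G)\le\frac12\int|x|^2\dot\phi^2$ for any function $\phi$ with total increase $\frac72$.

We construct a three-part path depending on $\psi\in[-\pi,\pi]$, and average over $\psi$. Let $\sigma>0$ be small, and put $\omega=\frac14(\psi^2+\frac{49}4)^{1/2}$.

*First and last parts.* Let $w$ traverse the segment from $1$ to $\sigma e^{i\omega}$. Put
$$\vartheta=\frac{\arg w}{\omega},\qquad x=|w|^2e^{i\psi\vartheta/2}c_-,\qquad\phi=\tfrac74\vartheta.$$
Then $|\dot x|^2+|x|^2\dot\phi^2=4|c_-|^2|w|^2|\dot w|^2$ and $U=\frac29|c_-|^2|w|^{-2}$. With the optimal time parametrization, this part contributes
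$$\tfrac43|c_-|^2\,|1-\sigma e^{i\omega}|=\tfrac43|c_-|^2\big(1-\sigma\cos\omega+O(\sigma^2)\big)$$
to $S+\frac12\int|x|^2\dot\phi^2$. It ends at $\sigma^2e^{i\psi/2}c_-$. The last part runs in the same way from $\sigma^2e^{-i\psi/2}c_+$ to $c_+$, and supplies the other half of the increase of $\phi$. On average,
$$\mathbb E\cos\omega\ge1-\frac{\pi^2/3+49/4}{32}>\frac12.$$

*Middle part.* Join the two parts by uniform motion in time $\sigma^3\tau$. To estimate the potential, let $r,r'>0$, $D=|r-e^{i\psi}r'|$ and $\alpha=4rr'/(r+r')^2\le1$. Then
$$\begin{aligned}\int_0^1\frac{ds}{|(1-s)r+se^{i\psi}r'|}&=\frac1D\log\frac{r+r'+D}{r+r'-D}=\frac2{r+r'}\int_0^1\frac{dv}{1-v^2+\alpha v^2\cos^2\frac\psi2}\\&\le\frac12\Big(\frac1r+\frac1{r'}\Big)\int_0^1\frac{dv}{1-v^2\sin^2\frac\psi2}.\end{aligned}$$
The last integral has average $\int_0^1(1-v^2)^{-1/2}dv=\pi/2$. The cross term in the kinetic energy averages to zero. So the average action of the middle part is at most
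$$\sigma\Big(\frac\Sigma{2\tau}+\frac{\pi\tau}4\big(U(c_-)+U(c_+)\big)\Big)=\sigma\Sigma\Big(\frac1{2\tau}+\frac{\pi\tau}{18}\Big).$$
For $\tau=3/\sqrt\pi$, this equals $\sigma\Sigma\sqrt\pi/3$.

The average of the left side of (4) is therefore at most
$$\Sigma\Big(\frac43-\frac{2-\sqrt\pi}3\,\sigma+O(\sigma^2)\Big).$$
This proves (4) for small $\sigma$ and some $\psi$. ∎

**Proposition 6.** *We have $F_*>-\infty$. There are $\eta,\delta,\rho_1>0$ such that every path with $F\le F_*+3\eta$ satisfies:*

*(i) $|q(t)|\le\rho_1$ for some $t\in Z$;*

*(ii) all $r_{ij}\ge3\delta$ at times at least $1$ away from the ends of the interval.*

*For small $\varepsilon$, (ii) also holds for every path whose $A_\varepsilon$-excess is at most $3\eta$.*

*Proof.* Fix $F_1$ with $F_*<F_1<0$, and let $F(q)\le F_1$. By Lemma 4(a),
$$F(q)\ge u_-(q(t))+u_+(q(t))+\frac1{2G}\qquad\text{for all }t.\tag{5}$$
Hence $|q|\ge\rho_0$ throughout, for a constant $\rho_0>0$. Shift time so that $\rho=\min_Z|x|$ is attained at $0\in Z$. Then (5) gives $G\ge c/\rho$.

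By Lemma 4(a) again, the action between times $0$ and $t$ is at most $C(\rho+|q(t)|)$. Thus
$$|t|+\frac{|q(t)-q(0)|^2}{|t|}\le C(\rho+|q(t)|).$$
It follows that $|x(t)|$ is comparable to $\rho+|t|$ on $Z$. Hence $G\le C/\rho$, and the times $|t|>\Lambda\rho$ contribute at most $C/(\Lambda\rho)$ to $G$.

By (3), there is a constant $\theta<1$ with $\pi|\langle b,x\rangle|\le\theta\ell(x)$. Fix a constant $\Lambda$ so large that the contribution $G'$ of $Z'=Z\cap[-\Lambda\rho,\Lambda\rho]$ is at least $\theta G$. Let $t_\pm$ be the extreme points of $Z'$.

The points $-a'_-$ and $a'_+$ lie, in this order, on a possibly degenerate chord of the unit ball of $E$:
$$p(\phi)=p_0+\varrho\sin\phi\;b,\qquad |\phi|\le\frac\pi2,\quad p_0\perp b,\quad |p_0|^2+\varrho^2=1.$$
On $[t_-,t_+]$, let $\phi(t)$ pass between the two corresponding parameter values, with $\dot\phi$ proportional to $1_{Z'}\ell^{-2}$. Its total increase is at most $\pi$. Since $|p|^2+\varrho^2\cos^2\phi=1$,
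$$\frac d{dt}\langle p,x\rangle\le\tfrac12|\dot x|^2+\tfrac12+\tfrac12\dot\phi^2\langle b,x\rangle^2 .$$
Integrating gives
$$\langle a'_-,x(t_-)\rangle+\langle a'_+,x(t_+)\rangle\le A_0(q|_{[t_-,t_+]})+\frac{\theta^2}{2G'}.$$
Now $Y(t_\pm)=0$ and $|x(t_\pm)|\le C\rho$. Lemma 4(a),(c) therefore yields
$$F(q)\ge\frac{1-\theta}{2G}-C\rho^{1/2}\ge c\rho-C\rho^{1/2}.$$
This bounds $F$ below and $\rho$ above, proving (i). It also bounds $G$ below.

For (ii), suppose that some $r_{ij}(t)\le\kappa\tau^{2/3}$, with $\tau<1$ small. Apply Lemma 3(b) on $[t-\tau,t+\tau]$, slowing $Y$ down if the duration doubles. The duration grows by at most $2\tau$. The quantity $G$ falls by at most $C\tau$, because $|x|\ge\rho_0$ on $Z$. So $F$ falls by at least $\kappa\tau^{1/3}-C\tau$.

Fix $\tau$ so that this gain is positive. Put $3\delta=\kappa\tau^{2/3}$, and take $4\eta$ smaller than both the gain and $F_1-F_*$. This proves (ii). The same replacement followed by Lemma 1(b) lowers $A_\varepsilon$ by at least $4\eta-C\varepsilon^2$, which proves the last assertion. ∎

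## 4. A branched cover

Let $B\subset E$ be the set of collision-free configurations of the primaries. The shape space $\mathcal M=B/\mathbb C^*$ is the configuration space of $n-2$ points in $\mathbb C\setminus\{0,1\}$. Its universal cover $\widetilde{\mathcal M}$ is contractible. Let $\widetilde B$ be the set of pairs $(x,s)$ with $x\in B$ and $s\in\widetilde{\mathcal M}$ above the shape of $x$.

Use the normalized coordinate $\nu=(y-x_1)/(x_2-x_1)$. By isotopy extension along a contraction of $\widetilde{\mathcal M}$, there is a smooth family of diffeomorphisms $\Psi_s$ of the $\nu$-plane taking the primaries to $0,1,\dots,n-1$. Each $\Psi_s$ is the identity near infinity, locally uniformly in $s$.

Let $\mathbb H\to\mathbb C$ be the simply connected regular cover branched to order two at these $n$ points. Its deck group is $\Gamma=\mathbb Z_2*\dots*\mathbb Z_2$. Then
$$X=\widetilde B\times\mathbb H\ \ni\ (x,s,z)$$
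is a regular branched cover of the $(x,y)$-space $B\times\mathbb C$, where $z$ projects to $\Psi_s(\nu)$. Near $y=x_i$ it is the Levi-Civita cover $y-x_i=w^2$. The action of a path in $X$ means the action of its projection.

The deck group of $X$ is an extension of $\pi_1(\mathcal M)$ by $\Gamma$. The resulting map
$$\pi_1(\mathcal M)\longrightarrow\operatorname{Out}(\Gamma)\quad\text{is injective.}\tag{6}$$
Indeed, every braid fixes the product of the standard generators of $\Gamma$, and this product generates its own centralizer. So a braid acting by an inner automorphism acts as a power of the full twist. By (F4), it is that power. Finally, $\pi_1(\mathcal M)$ is the pure braid group modulo the full twist.

**Walls.** Cut $\mathbb C$ along the downward vertical rays from $0,\dots,n-1$. The preimage of the cuts in $\mathbb H$ is a union of disjoint separating lines, called *walls*. The dual graph is the Cayley tree $\mathcal T$ of $\Gamma$. Each wall corresponds to an edge of $\mathcal T$, contains one branch point, and has its two sides exchanged by one involution of $\Gamma$.

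**Elliptic angles.** For $i<j$, there is a continuous function $\zeta_{ij}$ on $X$ with
$$\cos\zeta_{ij}=\frac{2y-x_i-x_j}{x_i-x_j}.$$
It exists because the cosine is a covering branched to order two over $\pm1$, and $\widetilde{\mathcal M}\times\mathbb H$ is simply connected. Put $\xi_{ij}=\operatorname{Re}\zeta_{ij}/\pi$. We use four properties.

* The value $\xi_{ij}$ is an integer exactly on the two *outer rays* of the line through $x_i,x_j$. It is even on the ray beyond $x_i$ and odd on the ray beyond $x_j$.
* When $|y|\gg|x|$, the angle $\pi\xi_{ij}$ agrees along a path with $\pm(\arg y-\arg(x_i-x_j))$, up to a constant and a small error.
* Involutions over $x_i$ or $x_j$ act on $\xi_{ij}$ by reflections. The other involutions preserve it.
* The oscillation of $\xi_{ij}$ is uniformly bounded as $z$ ranges over one wall and $s$ over a fixed compact set. This holds because there are finitely many walls modulo $\Gamma$, and they are straight near infinity.

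**Local minimizers.** Call a path in $X$ of locally finite action *$\sigma$-minimizing* if all $r_{ij}\ge\sigma$ and each compact piece minimizes $A_\varepsilon$ among nearby paths in $X$ with the same endpoints. Here durations are free, and "nearby" means that the projections to $Q$ are at uniform distance $<\sigma$ after reparametrization.

We need two facts about limits. First, if the projections of a sequence of paths in $X$ converge locally uniformly in $B\times\mathbb C$, then a subsequence of the paths converges after deck transformations. This follows from Arzelà–Ascoli, since continuous square roots preserve equicontinuity. Elements of $\Gamma$ suffice when $s(0)$ stays in a compact set.

Second, for fixed $\varepsilon$, a locally uniform limit on $\mathbb R$ of $\sigma$-minimizing paths with locally bounded action is $\sigma$-minimizing. To see this, enlarge any improvable piece so that its endpoints are collision-free. Join the competitor to the approximating paths by short segments, and use lower semicontinuity.

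**Lemma 7.** *In the interior of its time interval, a $\sigma$-minimizing path is a Levi-Civita regularized solution of energy $\frac12$.*

*Proof.* Time reparametrization shows that the energy equals $\frac12$ almost everywhere. Newton's equations hold away from collisions.

Near a collision $y=x_i$, use Jacobi coordinates $(\varrho,v)$, where $\varrho=y-x_i=w^2$. The Lagrangian is
$$\frac\mu2|\dot\varrho|^2+\frac{m_0m_i}{|\varrho|}+\frac12|\dot v|^2+\text{a smooth function of }(\varrho,v),$$
where $\mu$ is the reduced mass. Variations of $v$ show that $v$ is $C^2$ across collisions. Hence the Kepler energy of $\varrho$ extends continuously.

On nearby collision-free intervals, $\frac{d^2}{dt^2}|\varrho|^2=2(m_0+m_i)/|\varrho|+O(1)>0$. Such an interval cannot have collisions at both ends. Collision times have measure zero, so they are isolated.

Put a collision at time $0$. By (F2), $w(\pm\tau)=\tau^{1/3}(w_\pm+o(1))$ with $|w_+|=|w_-|\ne0$. With $c_0=2\sqrt{2\mu m_0m_i}$, the action on $[-\tau,\tau]$ is at least $c_0(|w(-\tau)|+|w(\tau)|)$.

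As a competitor, move $w$ along the chord at zero Kepler energy with $v$ fixed. Then move $v$ to its final value in time $\tau^{4/3}$. This costs $c_0|w(\tau)-w(-\tau)|+O(\tau^{2/3})$.

Minimality forces $w_+=-w_-$. Thus $w$, $|w|^2\dot w$, $v$ and $\dot v$ are all continuous, which is the Levi-Civita continuation. ∎

## 5. The constraint and a test path

From now on, $O(1)$ denotes a quantity bounded as $k\to\infty$, with all other choices fixed.

**The primaries.** Take a path with $F<F_*+\eta/2$. Restrict it to the convex hull $J$ of $Z$, and set $Y=0$. This does not increase $F$. Nor does extending it by calibrated paths, so Proposition 6 gives $r_{ij}\ge3\delta$ on all of $J$.

After a time shift and a small perturbation, we obtain a polynomial path $x^*:J\to B$ with $0\in J$ and
$$F(x^*,0)<F_*+\eta/2,\qquad r_{ij}>2\delta,\qquad |x^*(0)|<\rho_1+1.$$
We may assume that three primaries are collinear at only finitely many times.

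**The schedule.** For every large integer $K$, there are disjoint closed intervals $J_{p,ij}$ in the interior of $J$, indexed by $1\le p\le K$ and $i<j$, with the following properties. They occur in lexicographic order of $(p,i,j)$. No collinearity occurs on the convex hull of the intervals with a given $p$. Finally,
$$\sum_{p,\ i<j}\frac{\lambda_{ij}^2}{2K^2|J_{p,ij}|^2}\int_{J_{p,ij}}r_{ij}^2\,dt<\frac1{2G(x^*,0)}+\frac\eta4.\tag{7}$$

To construct them, divide $J$ into $K$ intervals with equal values of $\int\ell^{-2}$. Subdivide each in proportion to the values of $\lambda_{ij}r_{ij}$ at its initial time. The sum in (7) then tends to $1/(2G)$ as $K\to\infty$. A bounded number of the $K$ intervals contain a collinear instant. Before subdividing, replace each of those by a subinterval of one third its length that avoids this instant. This adds $O(1/K)$ to the sum. Finally, shrink all the intervals slightly.

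**The light body.** During $J_{p,ij}$, let $y$ make
$$L_{ij}=\Big\lfloor\frac{\lambda_{ij}}{2K\varepsilon}\Big\rfloor$$
counterclockwise laps around an ellipse with foci $x_i^*,x_j^*$. The ellipse has fixed shape, is thin enough to enclose no other primary, and is traversed uniformly in the frame that fixes the foci. Call this a *burst*. The bursts with a given $p$ form the $p$-th *tour*.

On the rest of $J$, let $y$ follow smooth collision-free connecting paths independent of $k$. If $n=2$, keep $\nu$ constant between bursts. Complete the path by minimizers to $P^k_-$ and $P^k_+$.

The perimeter of a thin ellipse is close to $2r_{ij}$, and $\int_JV_\varepsilon\to0$. So if the ellipse is thin enough, (7) shows that for large $k$ this test path satisfies
$$\widehat A:=A_\varepsilon-d_\varepsilon(0,P_-^k)-d_\varepsilon(0,P_+^k)\le F_*+\eta.\tag{8}$$

It also has $r_{ij}\ge2\delta$ everywhere. On the two outer minimizers, Proposition 6 gives this except within time $1$ of their ends. Near $J$, apply Proposition 6 to $x^*$ extended by the calibrated limits from Lemma 4(b). Near $P^k_\pm$, use (2) and the fact that, by (1), a path of bounded excess moves a bounded distance in unit time.

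**Marked walls.** Lift the test path to $X$, using a fixed lift at the start of $J$. One lap of a burst corresponds to an element $g\in\Gamma$. It is the product of the two involutions at the ends of a lift of the segment $[x_i^*,x_j^*]$. It translates $\xi_{ij}$ by $\pm2$, and acts with finite order on every other elliptic angle.

In $\mathcal T$, the burst stays within $O(1)$ of the axis of $g$ and advances one period per lap. Choose an edge $W_0$ of this axis within $O(1)$ of the start of the burst. Mark the walls $W_l=g^lW_0$ for $0\le l\le L_{ij}$. For $s$ in a compact set,
$$\xi_{ij}=\pm2l+\text{const}+O(1)\quad\text{on }W_l.\tag{9}$$

If two axes in $\mathcal T$ overlap for longer than the sum of their periods, they coincide, by the Fine–Wilf periodicity lemma. The two elements then have a common nonzero power. For $n\ge3$, consecutive bursts belong to different pairs, so their actions on the elliptic angles rule this out. For $n=2$, all bursts advance in the same direction along the line $\mathcal T$.

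Thus there is only $O(1)$ backtracking between bursts. Unmark $O(1)$ walls at both ends of each burst, so that all remaining marked walls lie in order along one geodesic of $\mathcal T$. Let $W_-$ and $W_+$ be the first and last of them. *Beyond $W_\pm$* means on its closed side containing no other marked wall.

**Endpoint labels.** We assign a *label* to each point of $X$ above $P^k_\pm$. If $n=2$, the label is the point $z\in\mathbb H$ itself.

If $n\ge3$, fix a half-line from $y$ that misses the primaries of $P^k_\pm$, taking the outward radial one whenever possible. Keep the primaries fixed, follow this half-line far out, and then go around a large circle counterclockwise forever. The lift converges to an end of $\mathcal T$, and this end is the label. It is the attracting end of the element of $\Gamma$ given by one turn.

That element translates every elliptic angle. Its axis therefore has bounded overlap with the axis of each burst. So, for $n\ge3$,
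$$\text{the circling part crosses only }O(1)\text{ marked walls.}\tag{10}$$

We may assume that the initial and final labels of the test path lie beyond $W_-$ and $W_+$, respectively. If the final label does not, insert a loop into the last connecting path so that the rest of the lift is moved by the involution of $W_+$. That wall is within $O(1)$ in $\mathcal T$, so finitely many loops suffice and the cost is $O(\varepsilon^2)$. Treat the initial label in the same way.

**Admissible paths.** Let $\Omega\subset\widetilde{\mathcal M}$ be compact. A finite-action path $[T_-,T_+]\to X$, with $T_-\le0\le T_+$, is *admissible* if:

* **(A1)** it runs from above $P_-^k$ to above $P^k_+$, with labels beyond $W_-$ and $W_+$, respectively;
* **(A2)** all $r_{ij}\ge\delta$;
* **(A3)** $|q(0)|\le\rho_1+2$ and $s(0)\in\Omega$.

The test path is admissible for large $k$ as soon as $\Omega$ contains its value $s^*(0)$.

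## 6. The auxiliary constraints are inactive

**Proposition 8.** *There are $K$ and a compact set $\Omega_0\subset\widetilde{\mathcal M}$ with the following property. Let $\Omega$ be any compact set, and consider any sequence of admissible paths satisfying (8). Along a subsequence, each path has $r_{ij}\ge2\delta$ everywhere, and has $|q|\le\rho_1+1$ and $s\in\Omega_0$ at some common time.*

*Proof.* We will choose a small $\beta$, then a large time $T$, and then $K$. The constants $C$ do not depend on $\beta,T,K$ or $\Omega$. Denote the projected paths by $q^k$, omitting $k$ when convenient.

### Step 1. A priori bounds

By (8) and (A3), the two halves $t\le0$ and $t\ge0$ have excess at most $C$. Lemma 2 gives
$$\int_0^t(|\dot q-a_+^k|^2+U)\le Ct^{1/3},\qquad|q(t)-a_+^kt|\le C_1t^{2/3}\qquad(1\le t\le T_+),\tag{11}$$
and the analogous bounds in the past. In particular, $|T_\pm|\ge R_k/C$.

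We may assume that $q^k\to\bar q=(\bar x,\bar Y)$ locally uniformly and weakly in $H^1_{\rm loc}$. On $[-T,T]$, the path $x$ has bounded length in a compact subset of $B$. Hence $s$ stays in a compact set, which depends on $\Omega$.

### Step 2. Few tours take place outside $[-T,T]$

Let $p$ be the number of tours all of whose marked walls separate $z(T)$ from the final label. We claim that, for large $T$ and then large $k$,
$$p\le CKT^{-1/3}.\tag{12}$$

**Case $a'_+\ne0$.** Choose a closed straight strip in the plane that misses all components of $a'_+$ and separates two of them, say $i$ and $j$. By (11), all the rescaled primaries $x_l(t)/t$ stay away from the strip for $t\ge T$.

We have
$$\frac d{dt}\frac qt=\frac{\dot q-a^k_+}t-\frac{q-a_+^kt}{t^2}.$$
Applying (11) on dyadic intervals shows that the curve $y(t)/t$, $t\ge T$, has length at most $CT^{-1/3}/\varepsilon$. It therefore crosses the strip at most $CT^{-1/3}/\varepsilon$ times.

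The two outer rays of the pair $(i,j)$ lie on opposite sides of the strip. So each passage of $\xi_{ij}$ between consecutive integers requires a crossing. If $n=2$, then (9) gives at least $2pL_{ij}-O(1)$ crossings, and (12) follows.

If $n\ge3$, we first freeze the primaries. Choose a compactly supported isotopy $\chi_t$, $T\le t\le T_+$, that fixes the strip pointwise and satisfies
$$\chi_T=\mathrm{id},\qquad \chi_t(x_l(T)/T)=x_l(t)/t.$$
Consider the curve $\chi_t^{-1}(y(t)/t)$, followed by the pullback of the rescaled half-line that defines the label. This curve lies in the rescaled plane of time $T$, and it has at most two additional crossings of the strip.

The isotopy lifts $\Gamma$-equivariantly to $\mathbb H$, so it does not change the deck transformation of a large circle. Thus the frozen curve has a lift from $z(T)$ which, continued by circling, converges to the original label. By (10), its part before the circling meets all but $O(1)$ marked walls of the last $p$ tours. Applying (9) at the fixed value $s(T)$ again gives $2pL_{ij}-O(1)$ crossings. This proves (12).

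**Case $a_+'=0$ and $n\ge3$.** Now $|a''_+|=1$. By (11), for $t\ge T$ the curve $y(t)/t$ and the final radial half-line stay in a fixed half-plane away from the rescaled primaries. Freeze as above, with an isotopy fixing this half-plane. The frozen curve can then be replaced by the radial half-line from $y(T)$. Since $|y(T)|\to\infty$, that half-line meets $O(1)$ walls. By (10), $p=0$.

**Case $a_+'=0$ and $n=2$.** The same half-plane confines $\arg y$, and $|y|\gg|x|$. By (9), to prove $p=0$ it suffices to show that $\varphi=\arg(x_1-x_2)$ has oscillation $O(1)$ on $[T,T_+]$.

Put $\alpha=|(a^k_+)'|$ and $t_*=(2C_1/\alpha)^3$. By (2), $2t_*\le T_+$. For $t\ge t_*$, (11) gives $|x-(a_+^k)'t|\le\alpha t/2$, which confines $\varphi$.

For $T\le t\le t_*$, (11) gives $|x(t)|\le Ct^{2/3}$ and $S(x|_{[t/2,3t/2]})\le Ct^{1/3}$. We also have $|x(t)|\ge ct^{2/3}$ there. Otherwise Lemmas 3(a) and 1(b) would lower the action by a fixed multiple of $t^{1/3}$, which exceeds the excess when $T$ is large.

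Keep $|x|$ and $y$ unchanged, and replace $\varphi$ on $[T,t_*]$ as follows. During $[T,T+1]$, turn uniformly through at most $\pi$ to the direction $\varphi(t_*)$. Then stay constant. The potential $U$ is unchanged, and $V_\varepsilon$ changes by at most $C|x|/|y|^2\le Ct^{-4/3}$. The excess bound therefore gives $\int_T^{t_*}|x|^2\dot\varphi^2=O(1)$. Since $\int_T^{t_*}|x|^{-2}=O(1)$, Cauchy–Schwarz gives $\int_T^{t_*}|\dot\varphi|=O(1)$.

This proves (12) in all cases. The same argument applies in the past.

### Step 3. The lower bound for the action

Choose $T$ with $CT^{-1/3}\le\beta$ in (12). For large $K$, all but $3\beta K$ tours have all their marked walls crossed during $[-T,T]$. The first hitting times of these walls after time $-T$ occur in order. They assign to the tours time intervals with disjoint interiors.

At most $\beta K$ of these intervals are longer than $2T/(\beta K)$. Call the other tours *good*. There are at least $(1-4\beta)K$ good tours. By (11) and (A2), we can fix $K$ so large that each $r_{ij}$ varies by a factor of at most $1+\beta$ during a good tour.

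Let $O$ be a neighbourhood of $\{\bar Y=0\}$ in $[-T,T]$ consisting of finitely many relatively open intervals. Outside $O$, we have $|y|\to\infty$ uniformly, and the arguments of $Y$ and of $x_i-x_j$ converge uniformly. So $\xi_{ij}$ has oscillation $O(1)$ on each component of the complement of $O$.

Consider a burst of type $(i,j)$ in a good tour. By (9), the first passages of $\xi_{ij}$ through successive integers define $2L_{ij}-O(1)$ consecutive steps. All but $O(1)$ of them lie in $O$. All but $o(1/\varepsilon)$ last less than $\sqrt\varepsilon$.

In each such short step, $y$ goes from one outer ray to the other while the primaries move by $o(1)$. It therefore travels at least $r_{ij}-o(1)$. Since $2\varepsilon L_{ij}\to\lambda_{ij}/K$, summing over pairs and good tours gives
$$\liminf_{k\to\infty}\int_O\frac{|\dot Y^k|}{\ell(x^k)}\,dt\ge\frac{1-4\beta}{1+\beta}\ge1-5\beta.$$
By Cauchy–Schwarz,
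$$\liminf_{k\to\infty}\int_O|\dot Y^k|^2\ge\frac{1-10\beta}{\int_O\ell(\bar x)^{-2}}.$$

Use lower semicontinuity for the remaining terms of the action, and shrink $O$ to $\{\bar Y=0\}$. On that set $\dot{\bar Y}=0$ almost everywhere. For $I=[-T',T']$ with $T'\ge T$, we obtain
$$\liminf A_\varepsilon(q^k|_I)\ge A_0(\bar q|_I)+\frac{1-10\beta}{2G(\bar q|_I)}.$$

Let $e_k(I)$ be the sum of the excesses of the two parts of $q^k$ outside $I$. Then
$$\widehat A(q^k)=u_-^k(q^k(-T'))+u_+^k(q^k(T'))+A_\varepsilon(q^k|_I)+e_k(I).$$
By (8),
$$F(\bar q|_I)-\frac{10\beta}{2G(\bar q|_I)}+\limsup e_k(I)\le F_*+\eta.$$
For $\beta\le1/20$, this inequality and (5) at $t=0$ imply $1/G(\bar q|_I)\le C$. We may therefore choose $\beta$ at the outset so that
$$F(\bar q|_I)+\limsup e_k(I)\le F_*+2\eta.\tag{13}$$

### Step 4. Separation and size

Apply Proposition 6 and (13) with $T'=T+2$. This gives $r_{ij}\ge2\delta$ on $[-T-1,T+1]$ for large $k$.

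With $T'=T$, (13) shows that the outer parts have excess less than $3\eta$. Proposition 6 then gives $r_{ij}\ge3\delta$ for $|t|\ge T+1$, except within time $1$ of $T_\pm$. There we use (1) and (2), as for the test path.

Finally, Proposition 6(i) gives a time in $[-T,T]$ at which $|q^k|\le\rho_1+1$.

### Step 5. The lifted shape

It remains to confine $s([-T,T])$ to a compact set independent of $\Omega$. For $n=2$ there is nothing to prove.

By Step 1, there is a compact set $\Omega_1$, independent of $\Omega$, that contains some lift of the shape of each $x^k|_{[-T,T]}$. Choose a deck transformation $\Theta$ of $X$ that moves $s([-T,T])$ into $\Omega_1$. For fixed $\Omega$, finitely many choices suffice. So we may take $\Theta$ independent of $k$.

For the transformed path, the projection of $z$ to $\mathbb C$ has length at most $C_T/\varepsilon$ on $[-T,T]$, with $C_T$ independent of $\Omega$. This follows from (11), (A2) and the bounds on the derivatives of $\Psi$ over $\Omega_1$. Distinct cuts are at distance at least $1$. Hence the image of this path in $\mathcal T$ has diameter at most $C_T/\varepsilon+2$.

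The map $\Theta$ permutes the branch loci, and thus the edges of $\mathcal T$. Write $\Theta W$ for the image of an edge. For $s$ in a compact set, $\Theta$ sends the wall $W$ to within $O(1)$ of $\Theta W$ in $\mathcal T$. Indeed, by equivariance it suffices to check finitely many walls, and $\Psi_s$ is the identity near infinity.

Take a burst in a good tour, with lap element $g$. The path meets its first and last marked walls, which differ by $L_{ij}-O(1)$ applications of $g$. Writing $\|\cdot\|$ for translation length in $\mathcal T$, we get
$$(L_{ij}-O(1))\,\|\Theta g\Theta^{-1}\|\le C_T/\varepsilon+O(1).$$
Thus $\|\Theta g\Theta^{-1}\|\le CC_TK$.

No collinearity occurs during the corresponding tour of the test path. So the star of segments $[x_1^*,x_j^*]$ determines involutions $\iota_1,\dots,\iota_n$ generating $\Gamma$, which can be chosen to depend only on the tour. The lap element of the burst $(1,j)$ is conjugate to $(\iota_1\iota_j)^{\pm1}$.

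The translation length of a product of two involutions is twice the distance between their fixed points. Hence the involutions $\Theta\iota_j\Theta^{-1}$ have fixed points at mutual distances bounded independently of $\Omega$. There are finitely many such tuples up to simultaneous conjugation.

There are only $K$ tours. So the class of $\Theta$ in $\operatorname{Out}(\Gamma)$ lies in a finite set independent of $\Omega$. By (6), so does its class in $\pi_1(\mathcal M)$. Let $\Omega_0$ be the union of the corresponding sets $\Theta^{-1}\Omega_1$. ∎

**Corollary 9.** *There are $\sigma,C>0$ such that, for infinitely many $k$, some $\sigma$-minimizing path runs from above $P_-^k$ to above $P^k_+$, has $|q(0)|\le C$, and has excess at most $C$ on each half.*

*Proof.* Let $\Omega$ be a compact neighbourhood of $\Omega_0\cup\{s^*(0)\}$. For fixed large $k$, take a minimizing sequence of admissible paths. Their durations and $H^1$ norms are bounded. After linear time changes, elements of $\Gamma$ and passage to a subsequence, they converge uniformly in $X$.

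The endpoints lie in discrete fibres, so they are eventually constant. Undoing the element of $\Gamma$ for one late term makes the limit admissible. By lower semicontinuity it is a minimizer, and by comparison with the test path it satisfies (8).

Apply Proposition 8 to these minimizers. For some $\sigma>0$ independent of $k$, every $\sigma$-close path with the same endpoints satisfies (A1) and (A2). After a time shift it also satisfies (A3). Here its lifted shape is close to that of the minimizer, because the straight homotopy between the two paths of primaries stays in $B$.

Thus the minimizers are $\sigma$-minimizing. The remaining bounds come from (A3) and Step 1. ∎

## 7. Proof of part (a)

We prove slightly more: the solution can be chosen to have a $\sigma$-minimizing lift for some $\sigma>0$.

Suppose this fails for a sequence $\varepsilon_k\to0$ and separated unit velocities $v^k_\pm$. Put $a^k_\pm=\pm v^k_\pm$. Call $R$ *good for $k$* if some $(1/k)$-minimizing path runs from above $Ra^k_-$ to above $Ra^k_+$, with $|q(0)|\le k$ and excess at most $k$ on each half.

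Fix $k$, and suppose that arbitrarily large $R$ are good. By Lemma 2 and the facts about limits in Section 4, we obtain a $(1/k)$-minimizing path on $\mathbb R$ with
$$q(t)=v^k_\pm t+O(|t|^{2/3})\qquad(t\to\pm\infty).$$
By Lemma 7, it is a regularized solution. All mutual distances grow linearly, so there are only finitely many collisions and $\ddot q=O(t^{-2})$. Hence $\dot q\to v_\pm^k$, contrary to our assumption.

So for each $k$, all sufficiently large $R$ fail to be good. Choose such values $R_k$ satisfying (2). Corollary 9 shows that $R_k$ is good for infinitely many $k$. This contradiction proves (a). ∎

## 8. Proof of part (b)

Fix $v_-$ and put $D=\dim Q$. Parametrize the beam by $c\in v_-^\perp$ as in (F3). Let $\mathcal D$ be the set of parameters whose solutions have a separated future velocity, after at most finitely many regularized collisions of the light body. This set is open, and the scattering map $\mathcal D\to S^{D-1}$ is smooth. Both spaces have dimension $D-1$.

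Let $\mathcal C_\sigma\subset\mathcal D$ consist of the parameters whose solutions have a collision and a $\sigma$-minimizing lift. We show that $\mathcal C_\sigma$ has measure zero.

Take $c_0\in\mathcal C_\sigma$, and use the coordinates $(w,v)$ of Lemma 7 at its first collision. In Levi-Civita time, nearby solutions cross the section $\frac{d}{d\tau}|w|^2=0$ transversally. Let $\Pi(c)\in\mathbb R^{D-2}$ be the value of $v$ at the crossing. The map $\Pi$ is analytic.

In a small closed ball about $c_0$, let $\mathcal C'$ be the set of $c\in\mathcal C_\sigma$ with $w=0$ at this crossing. It is closed, by the facts about limits in Section 4. Countably many such sets cover $\mathcal C_\sigma$: apply the Lindelöf property to the pairs consisting of a parameter and its first collision time.

**Claim.** *If the ball is small enough, $\Pi$ is injective on $\mathcal C'$.*

Suppose two distinct parameters have the same image. Shift their solutions $q_1,q_2$ so that both collide at time $0$. By (F3), they are uniformly close to the reference solution on $(-\infty,0]$. After deck transformations, their minimizing lifts follow the same lift of the reference solution, and they meet at time $0$.

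Follow $q_2$ up to time $0$ and $q_1$ afterwards. By uniqueness for the Levi-Civita flow, this concatenation is not a regularized solution. By Lemma 7, a change in an arbitrarily small neighbourhood of time $0$ lowers its action by some $g_0>0$.

The difference $\Delta=q_2-q_1$ is bounded in the past. Newton's equations then give $\ddot\Delta=O(|t|^{-3})$ and $\dot\Delta=O(t^{-2})$. Let $\chi$ increase linearly from $0$ to $1$ on $[-2T,-T]$. On this interval, the two paths
$$q_1+\chi\Delta,\qquad q_2-\chi\Delta$$
have the same total action as $q_1$ and $q_2$, up to $O(1/T)$. For the kinetic terms this follows from the parallelogram identity. For the potential terms, use that the forces are $O(T^{-2})$.

Use the first path to switch from $q_1$ to $q_2$, and return to $q_1$ at time $0$ with the gain $g_0$. Use the second to switch from $q_2$ to $q_1$, ending at the common point at time $0$. These are permitted competitors for the lifts of $q_1$ and $q_2$, respectively. Adding the two minimality inequalities gives $g_0\le O(1/T)$. This is false for large $T$, which proves the claim.

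Outside a set of measure zero, the analytic map $\Pi$ has locally constant rank at most $D-2$. Its fibres there have positive dimension, and each meets the closed set $\mathcal C'$ at most once. By Fubini's theorem, $\mathcal C'$ has measure zero. Hence so does $\bigcup_j\mathcal C_{1/j}$, and so does its image under the scattering map. By Sard's theorem, the critical values also have measure zero.

By Section 7, every separated $v_+$ outside these two null sets is attained by a collision-free solution at which the scattering map is a local diffeomorphism. Nearby solutions are also collision-free, so a whole neighbourhood of $v_+$ is attained. This proves (b). ∎
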